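# Estimation without Negative Weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matching, kernel averages, balancing weights and synthetic control all refuse to give an outcome a negative weight. The cost of this restriction has been studied for linear estimators. I determine it for every estimator, linear or not, that is nondecreasing in each outcome. In any convex Gaussian model, the minimax risk of such estimators is given by a one-sided modulus of continuity up to a sharp factor of at most 1.25. With Gaussian coefficients and an unknown level, ridge-penalized synthetic control is exactly optimal among them. Three barriers follow. Learning a linear function of $d$ Gaussian covariates takes $e^{(1/2+o(1))d}$ observations. Smoothness beyond two derivatives does not improve the rate. Not knowing which covariates matter doubles the effective dimension. For binary outcomes, the optimal worst-case error over classes with dual shatter exponent $D$ is of order $n^{-1/D}$, against $1/n$ without the restriction.

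## 1. Introduction

Estimating a counterfactual usually means averaging observed outcomes. Many methods insist that the weights be nonnegative, so that the estimate does not rest on extrapolation. Such weights can balance covariates poorly, especially in high dimensions. What has been missing is a lower bound: how much accuracy must be given up, and can a nonlinear method recover it?

In this paper, I answer this question. It first needs a definition. Asking only that the estimate be a convex combination of outcomes, with weights that may depend on those outcomes, restricts almost nothing, because any estimate clipped to the range of the data has that form. I ask instead that the *marginal* weights be nonnegative, so that raising one outcome never lowers the estimate. I call such an estimator *monotone*. The class contains every nonnegatively weighted average, as well as local medians, isotonic regression, and maxima and minima of monotone estimators.

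I begin with general Gaussian models. The usual minimax risk depends on how far apart two targets can be when the mean outcomes are close. I show that a monotone estimator can use only the *positive part* of the difference in mean outcomes. On every convex model, the resulting one-sided modulus gives the monotone minimax risk up to a factor of at most 1.25, and an affine estimator with nonnegative weights attains it (Theorem 3.1). The same modulus governs finite unions of convex models (Theorem 3.2). Under Gaussian coefficients, nonlinearity gains nothing (Theorem 3.3).

I next apply these results to regression, where the cost is large even under correct specification.

- For a linear function of $d$ Gaussian covariates, with $\log n/d\to\rho$, the best monotone predictor has relative risk tending to $(1-\sqrt{2\rho})_+^2$ (Theorem 4.1). Least squares needs only $n/d\to\infty$ to be consistent.
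- For smooth functions, the optimal mean squared error is of order $n^{-4/(d+4)}$, even if the function is known to be quadratic. At a regression discontinuity it is $n^{-2/3}$ (Theorem 4.2).
- For Lipschitz functions of $k$ unknown covariates, the optimal pointwise rate is that of dimension $2k$ (Theorem 4.3).

Finally, I treat noiseless binary outcomes. Every class of finite Vapnik–Chervonenkis (VC) dimension has a consistent monotone classifier, but the rate is set by the *dual* shatter function. I find the exact worst-case exponent (Theorem 5.1).

### 1.1 Related Literature

Nonnegative weights define synthetic control (Abadie, Diamond, and Hainmueller, 2010), stable balancing weights (Zubizarreta, 2015), and positive kriging (Barnes and Johnson, 1984). Doudchenko and Imbens (2016) question the restriction. Ben-Michael, Feller, Hirshberg, and Zubizarreta (2021) review minimax balancing for weights that do not depend on outcomes. Arbour et al. (2026) describe the trade-off created by forbidding negative weights and derive upper bounds for linear smoothers. I contribute matching upper and lower bounds over all monotone estimators. I know of no earlier minimax theory for this class.

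Without the sign restriction, near-optimality of affine estimators is due to Ibragimov and Hasminskii (1984) and Donoho (1994); see Armstrong and Kolesár (2018) for econometric applications. Cai and Low (2004) and Juditsky and Nemirovski (2020) treat unions of convex sets. I use their reductions to one-dimensional subproblems and to pairwise comparisons. The new step is Lemma B.1, which removes the information that a monotone estimator cannot use.

That positive *linear* smoothers saturate at order two is classical (Korovkin, 1960; see Samworth, 2012, for nearest neighbors). Harten, Hyman, and Lax (1976) prove an order barrier for nonlinear monotone difference schemes. Random convex hulls are known to need exponentially many points (Dyer, Füredi, and McDiarmid, 1992; Balestriero, Pesenti, and LeCun, 2021). Theorem 4.1 turns this geometry into a risk bound for nonlinear predictors.

The upper bound for binary outcomes applies the spanning paths of Chazelle and Welzl (1989). The lower bound uses field norms, a device used in extremal combinatorics by Kollár, Rónyai, and Szabó (1996) and by Hunter, Pohoata, Verstraëte, and Zhang (2026). My use of "monotone" differs from a shape restriction on the regression function and from the monotone adversaries of Larsen, Pabbaraju, and Shetty (2026).

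**Outline.** Section 2 defines the problem and Section 3 gives the general theory. Sections 4 and 5 treat regression and binary outcomes, and Section 6 concludes. Proofs are in Appendix A. Appendix B contains lemmas and the published results that I use.

## 2. Setup and Notation

The analyst observes
$$Y=\mu+\sigma\varepsilon,\qquad \varepsilon\sim N(0,I_n),$$
with $\sigma>0$ known, and wants to estimate a scalar $\tau$. A model is a nonempty set $\Theta\subset\mathbb R^n\times\mathbb R$ of pairs $\theta=(\mu,\tau)$.

**Definition 1 (Monotone Estimator).** *A measurable $T:\mathbb R^n\to\mathbb R$ is monotone if $T(y)\le T(y')$ whenever $y_i\le y_i'$ for all $i$.*

The estimator may depend in any way on covariates and on their distribution. Define
$$R_{\rm mon}(\Theta)=\inf_{T\text{ monotone}}\ \sup_{\theta\in\Theta}\mathbb E_\theta(T-\tau)^2 .$$
Let $R_+(\Theta)$ be the same infimum over estimators $c+w'Y$ with $w\ge0$.

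**Example 1 (Counterfactual Means).** Let $\mu_i=f(X_i)$ be the mean outcome of control unit $i$, and let $\tau=f(X_0)$ be the untreated mean of a treated unit. Matching and simplex weighting on the covariates are monotone. Regression adjustment generally is not.

**Example 2 (Treatment Contrasts).** An estimated effect should rise with treated outcomes and fall with control outcomes. This is Definition 1 after changing the sign of the control outcomes.

**Example 3 (Stable Value Iteration).** Fitted value iteration is stable when the fitting step is nonexpansive in the sup norm (Gordon, 1995). A nonexpansive fit that commutes with adding a constant is monotone (Crandall and Tartar, 1980). The lower bounds below therefore apply to all such fits.

Cross-validated smoothers, and forests whose splits use outcomes, need not be monotone. The results show that they must violate monotonicity whenever they beat the bounds.

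**Notation.** $\|\cdot\|$ is the Euclidean norm, $a_+$ is the coordinatewise positive part, and $\mathcal S_n$ is the simplex $\{w\ge0:\mathbf 1'w=1\}$. The upper $\alpha$-quantile of $N(0,1)$ is $z_\alpha$. I write $a_n\asymp b_n$ if the ratio is bounded above and away from zero.

## 3. Minimax Theory

Define the *one-sided modulus*
$$\omega(r)=\sup\left\{\tau^1-\tau^0:\ \theta^0,\theta^1\in\Theta,\ \|(\mu^1-\mu^0)_+\|\le r\sigma\right\}.$$
The ordinary modulus has $\mu^1-\mu^0$ in place of its positive part. To see why the positive part appears, suppose that $\theta^1$ has the larger target but a smaller mean for some unit. That unit may distinguish the two parameters perfectly, yet it can only push a monotone estimator in the wrong direction.

### 3.1 Convex Models

Let $\kappa\le1.25$ be the Ibragimov–Hasminskii constant, defined in Fact 1 of Appendix B.

**Theorem 3.1.** *If $\Theta$ is convex, then*
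$$R_+(\Theta)=\sup_{r\ge0}\frac{\omega(r)^2}{4+r^2}\qquad\text{and}\qquad R_{\rm mon}(\Theta)\le R_+(\Theta)\le\kappa\,R_{\rm mon}(\Theta).$$
*The constant $\kappa$ cannot be lowered.*

In words, once negative weights are forbidden, nonlinearity can reduce the worst-case risk by at most one fifth. In a linear model it cannot reduce it at all.

**Proposition 3.1.** *Let $\Theta=\{(X\beta,x'\beta):\beta\in\mathbb R^p\}$. With $\min\emptyset=\infty$,*
$$R_{\rm mon}(\Theta)=\min\left\{\sigma^2\|w\|^2:\ w\ge0,\ X'w=x\right\}.$$

Suppose the model has an intercept. If the target lies in the convex hull of the sample, stable balancing weights with exact balance are minimax among all monotone estimators. If it does not, every monotone estimator has infinite worst-case risk.

### 3.2 Unions of Convex Models

Let $\chi_\alpha$ be the infimum of all $c$ for which some monotone $T$ satisfies $\mathbb P_\theta(|T-\tau|>c)\le\alpha$ for every $\theta\in\Theta$.

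**Theorem 3.2.** *Let $\Theta$ be a union of $M$ convex sets, and let $0<\alpha<1/2$. For every $0\le r<2z_\alpha$,*
$$\tfrac12\,\omega(r)\le\chi_\alpha\le\tfrac12\,\omega\big(2z_{\alpha/(2M)}\big).$$

The two arguments of $\omega$ differ by a factor of order $\sqrt{\log(2M)}$ at fixed $\alpha$. The upper bound is attained by a max–min combination of nonnegatively weighted averages and threshold tests.

### 3.3 Connection to Synthetic Control

Now let the means be random up to an unknown common level.

**Theorem 3.3.** *Let $\mu=a\mathbf 1+U$ and $\tau=a+U_0$, where $(U,U_0)$ is centered Gaussian with known covariance and independent of $\varepsilon$. Then*
$$\inf_{T\text{ monotone}}\ \sup_{a\in\mathbb R}\mathbb E(T-\tau)^2=\min_{w\in\mathcal S_n}\left\{\operatorname{Var}(U_0-w'U)+\sigma^2\|w\|^2\right\}.$$

If $U_i=\beta'X_i$ for $i=0,\dots,n$ and $\beta\sim N(0,s^2I)$, the objective is
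$$s^2\Big\|X_0-\sum_iw_iX_i\Big\|^2+\sigma^2\|w\|^2 .$$
Ridge-penalized synthetic control is thus exactly optimal. Neither linearity nor the adding-up constraint was imposed on its competitors.

## 4. Three Barriers in Regression

Throughout this section, $Y_i=f(X_i)+\sigma\varepsilon_i$ with iid covariates independent of the errors. An estimator of $f(x)$ is a jointly measurable function of $(x,X_1,\dots,X_n,Y)$ that is monotone in $Y$. Risks average over covariates and errors.

### 4.1 Many Covariates

Let $X_0,\dots,X_n$ be independent $N(0,I_d)$ and let $f(x)=a+\beta'x$. Measure error relative to the variance of the outcome:
$$r(n,d)=\inf_{T\text{ monotone}}\ \sup_{a,\beta}\ \frac{\mathbb E\,(T-f(X_0))^2}{\|\beta\|^2+\sigma^2}.$$

**Theorem 4.1.** *For all $n$ and $d$,*
$$r(n,d)\ge\frac1d\Big(\sqrt{d-1}-\sqrt{2\log n}\Big)_+^2 .$$
*If $n,d\to\infty$ and $\log n/d\to\rho\in[0,\infty]$, then $r(n,d)\to(1-\sqrt{2\rho})_+^2$.*

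Consistency begins at $n=e^{(1/2+o(1))d}$. With subexponential samples, no monotone predictor asymptotically improves on the sample mean in the worst case. With 100 covariates and a million observations, the first bound is about $0.22$, whereas the relative risk of least squares is at most about $10^{-4}$.

### 4.2 Smoothness

Let $X_i$ be uniform on $[0,1]^d$. Let $\mathcal Q_\delta$ be the set of functions $c_0+c_1'z+c_2\|z\|^2$ whose $d+2$ coefficients lie in $[-\delta,\delta]$.

**Theorem 4.2.** *Let $\mathcal F$ contain $\mathcal Q_\delta$ for some $\delta>0$. Suppose its members have uniformly bounded values and gradients, and uniformly Lipschitz gradients. Over $\mathcal F$, the minimax mean squared error of monotone estimators is*

1. *$\asymp n^{-4/(d+4)}$ at an interior point, and also when integrated over $[0,1]^d$;*
2. *$\asymp n^{-4/(d+5)}$ at a point in the relative interior of a facet of the cube.*

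The theorem covers every Hölder ball of order $s\ge2$, where the unrestricted pointwise rate is $n^{-2s/(2s+d)}$ (Stone, 1980). It also covers the parametric family $\mathcal Q_\delta$ itself.

**Remark 4.1 (Regression Discontinuity).** Take $d=1$ and apply part 2 on each side of a cutoff. An estimator that respects the signs in Example 2 has optimal mean squared error of order $n^{-2/3}$. The negative weights of local linear regression are therefore necessary for its rate of $n^{-4/5}$.

### 4.3 Sparsity

Keep the uniform design. Let $\mathcal F_k$ consist of the functions $f(z)=g(z_S)$, where $S$ is any set of $k$ coordinates, $|g|\le1$, and $g$ is 1-Lipschitz in the sup norm. If $S$ is known, a local average attains mean squared error of order $n^{-2/(2+k)}$.

**Theorem 4.3.** *Fix $k\ge1$, $d\ge2k$ and $x\in[0,1]^d$. Over $\mathcal F_k$, the minimax mean squared error of monotone estimators of $f(x)$ is $\asymp n^{-2/(2+2k)}$.*

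**Remark 4.2 (Nonlinearity Helps Here).** The risk of an affine estimator is convex in $f$, so its worst case over $\mathcal F_k$ equals that over the convex hull. The hull contains $0$ and $h-d^{-1}\sum_j|z_j-x_j|$ for $0<h\le1$. Lemma B.2 with $h\asymp n^{-1/(d+2)}$ shows that nonnegative affine estimators cannot beat $n^{-2/(2+d)}$. Convexity is thus essential in Theorem 3.1.

## 5. Binary Outcomes

Let $\mathcal H$ be a class of functions from a set $\mathcal X$ to $\{0,1\}$. Draw $X_0,\dots,X_n$ iid from an unknown distribution $P$ with countable support, and observe $Y_i=f(X_i)$ for $i\ge1$. A classifier is a $[0,1]$-valued function $T$ of $(X_0,\dots,X_n,Y)$, read as the probability of predicting one. Define
$$e_n(\mathcal H)=\inf_{T\text{ monotone in }Y}\ \sup_{P,\ f\in\mathcal H}\mathbb E\,|T-f(X_0)| .$$
Without monotonicity, the error is at most $v/n$ for VC dimension $v$ (Haussler, Littlestone, and Warmuth, 1994).

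The *dual shatter function* $\pi^*(m)$ is the largest number of vectors $(f_1(x),\dots,f_m(x))$, $x\in\mathcal X$, that $m$ members of $\mathcal H$ can generate.

**Theorem 5.1.** *Let $D\ge2$ be an integer.*

1. *If $\pi^*(m)=O(m^D)$, then $e_n(\mathcal H)=O(n^{-1/D})$.*
2. *There is a class with $\pi^*(m)=O(m^D)$ and $e_n(\mathcal H)\ge n^{-1/D}/12$ for every $n\ge1$.*
3. *For halfspaces in $\mathbb R^D$, $c\,n^{-2/D}\le e_n(\mathcal H)\le Cn^{-1/D}$, where $c,C>0$ depend only on $D$.*

A class has finite VC dimension exactly when $\pi^*$ is polynomially bounded (Assouad, 1983). Monotonicity therefore leaves the set of learnable classes unchanged. It raises the worst-case sample size for error $\epsilon$ from order $1/\epsilon$ to order $\epsilon^{-D}$. The optimal classifier in part 1 simply copies the label of one neighbor.

## 6. Conclusion

This paper characterizes the accuracy available to estimators that never give an outcome a negative marginal weight. In convex Gaussian models, nonnegatively weighted averages are optimal or nearly so. Their slow rates at boundaries, for very smooth functions, and in high dimensions are caused by the sign restriction, and no nonlinear method that respects it can remove them.

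Two questions remain for binary outcomes. Theorem 5.1 fixes the exponent for halfspaces only within a factor of two. It also does not give the worst-case exponent as a function of the VC dimension alone.

## References

Abadie, A., A. Diamond, and J. Hainmueller (2010): "Synthetic Control Methods for Comparative Case Studies," *JASA*, 105, 493–505.

Arbour, D., H. Parikh, B. Niknam, E. Stuart, K. Rudolph, and A. Feller (2026): "Regularizing Extrapolation in Causal Inference," *AISTATS*; arXiv:2509.17180.

Armstrong, T., and M. Kolesár (2018): "Optimal Inference in a Class of Regression Models," *Econometrica*, 86, 655–683.

Assouad, P. (1983): "Densité et dimension," *Annales de l'Institut Fourier*, 33, 233–282.

Balestriero, R., J. Pesenti, and Y. LeCun (2021): "Learning in High Dimension Always Amounts to Extrapolation," arXiv:2110.09485.

Barnes, R., and T. Johnson (1984): "Positive Kriging," in *Geostatistics for Natural Resources Characterization*, Reidel.

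Ben-Michael, E., A. Feller, D. Hirshberg, and J. Zubizarreta (2021): "The Balancing Act in Causal Inference," arXiv:2110.14831.

Bickel, P. (1981): "Minimax Estimation of the Mean of a Normal Distribution when the Parameter Space Is Restricted," *Annals of Statistics*, 9, 1301–1309.

Cai, T., and M. Low (2004): "Minimax Estimation of Linear Functionals over Nonconvex Parameter Spaces," *Annals of Statistics*, 32, 552–576.

Chazelle, B., and E. Welzl (1989): "Quasi-Optimal Range Searching in Spaces of Finite VC-Dimension," *Discrete & Computational Geometry*, 4, 467–489.

Crandall, M., and L. Tartar (1980): "Some Relations between Nonexpansive and Order Preserving Mappings," *Proceedings of the AMS*, 78, 385–390.

Donoho, D. (1994): "Statistical Estimation and Optimal Recovery," *Annals of Statistics*, 22, 238–270.

Donoho, D., R. Liu, and B. MacGibbon (1990): "Minimax Risk over Hyperrectangles, and Implications," *Annals of Statistics*, 18, 1416–1437.

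Doudchenko, N., and G. Imbens (2016): "Balancing, Regression, Difference-in-Differences and Synthetic Control Methods: A Synthesis," NBER Working Paper 22791.

Dyer, M., Z. Füredi, and C. McDiarmid (1992): "Volumes Spanned by Random Points in the Hypercube," *Random Structures & Algorithms*, 3, 91–106.

Gordon, G. (1995): "Stable Function Approximation in Dynamic Programming," *ICML*.

Harten, A., J. Hyman, and P. Lax (1976): "On Finite-Difference Approximations and Entropy Conditions for Shocks," *Communications on Pure and Applied Mathematics*, 29, 297–322.

Haussler, D. (1995): "Sphere Packing Numbers for Subsets of the Boolean $n$-Cube with Bounded Vapnik–Chervonenkis Dimension," *Journal of Combinatorial Theory A*, 69, 217–232.

Haussler, D., N. Littlestone, and M. Warmuth (1994): "Predicting $\{0,1\}$-Functions on Randomly Drawn Points," *Information and Computation*, 115, 248–292.

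Hunter, Z., C. Pohoata, J. Verstraëte, and S. Zhang (2026): "Large Point-Line Matchings and Small Nikodym Sets," arXiv:2601.19879.

Ibragimov, I., and R. Hasminskii (1984): "On Nonparametric Estimation of the Value of a Linear Functional in Gaussian White Noise," *Theory of Probability and Its Applications*, 29, 18–32.

Juditsky, A., and A. Nemirovski (2020): "Near-Optimal Recovery of Linear and $N$-Convex Functions on Unions of Convex Sets," *Information and Inference*, 9, 423–453.

Kollár, J., L. Rónyai, and T. Szabó (1996): "Norm-Graphs and Bipartite Turán Numbers," *Combinatorica*, 16, 399–406.

Korovkin, P. (1960): *Linear Operators and Approximation Theory*, Hindustan.

Larsen, K. G., C. Pabbaraju, and A. Shetty (2026): "Learning with Monotone Adversarial Corruptions," arXiv:2601.02193.

Matoušek, J. (1999): *Geometric Discrepancy*, Springer.

Rónyai, L., L. Babai, and M. Ganapathy (2001): "On the Number of Zero-Patterns of a Sequence of Polynomials," *Journal of the AMS*, 14, 717–735.

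Samworth, R. (2012): "Optimal Weighted Nearest Neighbour Classifiers," *Annals of Statistics*, 40, 2733–2763.

Sion, M. (1958): "On General Minimax Theorems," *Pacific Journal of Mathematics*, 8, 171–176.

Stone, C. (1980): "Optimal Rates of Convergence for Nonparametric Estimators," *Annals of Statistics*, 8, 1348–1360.

Zubizarreta, J. (2015): "Stable Weights that Balance Covariates for Estimation with Incomplete Outcome Data," *JASA*, 110, 910–922.

## Appendix A: Proofs of Main Results

**Proof of Theorem 3.1.** Write $\Delta=(\Delta\mu,\Delta\tau)$ for an element of $\Theta-\Theta$. By the definition of $\omega$, the supremum in the theorem equals
$$V=\sup_\Delta\frac{(\Delta\tau)_+^2}{4+\|(\Delta\mu)_+\|^2/\sigma^2}.$$

*Lower bound.* Take $\Delta=\theta^1-\theta^0$ with $\Delta\tau>0$, and put $m=\|(\Delta\mu)_+\|/(2\sigma)$. The segment from $\theta^0$ to $\theta^1$ lies in $\Theta$. Maximizing Lemma B.1 over priors and using Fact 1 gives
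$$R_{\rm mon}\ge\frac{(\Delta\tau)^2}{4}\,\frac{B(m)}{m^2}\ge\frac{(\Delta\tau)^2}{4\kappa(1+m^2)},\tag{A.1}$$
where $B(m)/m^2$ is read as $1$ at $m=0$. Hence $R_{\rm mon}\ge V/\kappa$.

*The value of $R_+$.* For $w\ge0$, let $b(w)=\frac12\sup_\Delta(\Delta\tau-w'\Delta\mu)$, which is half the range of $\tau-w'\mu$ on $\Theta$. With the best intercept, the worst-case risk of $c+w'Y$ is $b(w)^2+\sigma^2\|w\|^2$.

The set $\mathcal C=\{(\lambda,\lambda\Delta\mu,\lambda\Delta\tau):\lambda\ge0,\ \Delta\in\Theta-\Theta\}$ is convex. For $\zeta=(\lambda,a,s)\in\mathcal C$, put
$$\Psi(w,\zeta)=s-w'a-\lambda^2+\sigma^2\|w\|^2 .$$
This function is continuous, convex in $w$, and concave in $\zeta$. Direct optimization gives
$$\sup_{\zeta\in\mathcal C}\Psi=b(w)^2+\sigma^2\|w\|^2,\qquad\min_{w\ge0}\Psi=\lambda\Delta\tau-\lambda^2\Big(1+\frac{\|(\Delta\mu)_+\|^2}{4\sigma^2}\Big).$$
The supremum of the second expression over $\lambda$ and $\Delta$ is $V$. So $R_+\ge V$.

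Now let $V<V'<\infty$. The sets $\{w\ge0:\Psi(w,\zeta)\le V'\}$ are closed, and the one for $\zeta=0$ is compact. Fact 2, applied to the convex hull of finitely many $\zeta$, shows that any finitely many of these sets intersect. Hence all of them intersect, and $R_+\le V'$. Thus $R_+=V$. The inequality $R_{\rm mon}\le R_+$ is immediate.

*Sharpness.* Take $n=\sigma=1$ and $\Theta=\{(t,t):|t|\le m\}$. Then $V=m^2/(1+m^2)$. The minimax estimator is a posterior mean, whose derivative in $Y$ is the posterior variance. It is therefore monotone, and $R_{\rm mon}=B(m)$. The supremum of the ratio over $m$ is $\kappa$. ∎

**Proof of Proposition 3.1.** An affine estimator has bounded risk only if $X'w=x$, so $R_+$ equals the stated minimum. Take $\Delta$ with $\Delta\tau>0$, replace it by $\lambda\Delta$ in the first inequality of (A.1), and let $\lambda\to\infty$. Since $B(m)\to1$ as $m\to\infty$,
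$$R_{\rm mon}\ge\frac{\sigma^2(\Delta\tau)^2}{\|(\Delta\mu)_+\|^2},$$
with the right side infinite if the denominator vanishes. Therefore $R_{\rm mon}\ge V=R_+$. ∎

**Proof of Theorem 3.2.** *Lower bound.* Suppose a monotone $T$ has accuracy $c<\omega(r)/2$ with probability at least $1-\alpha$ throughout $\Theta$. Choose $\theta^0,\theta^1$ with $\tau^1-\tau^0>2c$ and $\|(\mu^1-\mu^0)_+\|\le r\sigma$.

The event $\{T\ge\tau^1-c\}$ has probability at most $\alpha$ under mean $\mu^0$ and at least $1-\alpha$ under mean $\mu^1$. It is increasing in $Y$, so it also has probability at least $1-\alpha$ under the larger mean $\mu^0+(\mu^1-\mu^0)_+$. By the Neyman–Pearson lemma, this last probability is at most $\Phi(r-z_\alpha)<1-\alpha$, where $\Phi$ is the standard normal distribution function. This is a contradiction.

*Upper bound.* Write $\Theta=\bigcup_k\Theta_k$ with each $\Theta_k$ convex and nonempty. Put $r=2z_{\alpha/(2M)}$ and take $c>\omega(r)/2$.

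For each pair $(k,l)$, the convex set $\Theta_k-\Theta_l$ is disjoint from the convex set $\{(a,s):\|a_+\|\le r\sigma,\ s\ge2c\}$. Separate them by a nonzero functional $\lambda s-w'a$ that is smaller on the first set. The second set is unbounded in the directions of increasing $s$ and decreasing $a_i$, so $\lambda\ge0$ and $w\ge0$. Its infimum on that set is $2c\lambda-r\sigma\|w\|$. Hence
$$\sup_{\Theta_k}(\lambda\tau-w'\mu)+\sup_{\Theta_l}(w'\mu-\lambda\tau)\le2c\lambda-r\sigma\|w\|.$$
Let $\gamma$ be half the first supremum minus half the second. Then
$$w'\mu+\gamma\ge\lambda(\tau-c)+\tfrac12r\sigma\|w\|\ \text{ on }\Theta_k,\qquad w'\mu+\gamma\le\lambda(\tau+c)-\tfrac12r\sigma\|w\|\ \text{ on }\Theta_l .$$

If $\lambda>0$, set $T_{kl}=(w'Y+\gamma)/\lambda$. If $\lambda=0$, set $T_{kl}=+\infty$ when $w'Y+\gamma\ge0$ and $-\infty$ otherwise. In both cases $T_{kl}$ is nondecreasing in $Y$. The event $T_{kl}<\tau-c$ has probability at most $\alpha/(2M)$ on $\Theta_k$. The same bound holds for $T_{kl}>\tau+c$ on $\Theta_l$.

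When $k=l$, the sum of the two suprema is nonnegative, which forces $\lambda>0$. So
$$T=\max\Big\{\max_k\min_lT_{kl},\ \min_kT_{kk}\Big\}$$
is finite and monotone. For every $j$, it satisfies $\min_lT_{jl}\le T\le\max_kT_{kj}$. For $\theta\in\Theta_j$, a union bound over $2M$ events gives $\mathbb P_\theta(|T-\tau|>c)\le\alpha$. ∎

**Proof of Theorem 3.3.** Let $G$ be the stated minimum. The estimator $w'Y$ with the minimizing $w$ has risk $G$ for every $a$.

For the lower bound, draw $a\sim N(0,A)$ independently. Then $(Y,\tau)$ is centered Gaussian and $Y$ has nonsingular covariance. Let $T$ be monotone with finite average risk. Write its linear projection as $T=c+w'Y+R$, with $R$ orthogonal to constants and to $Y$.

Let $e_i=Y_i-\mathbb E[Y_i\mid Y_{-i}]$. This variable is linear in $Y$, nondegenerate, and independent of $Y_{-i}$. Given $Y_{-i}$, the estimator is nondecreasing in $e_i$. Therefore
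$$0\le\mathbb E[Te_i]=w_i\operatorname{Var}(e_i),$$
and so $w\ge0$.

Since $\mathbb E[\tau\mid Y]$ is linear in $Y$, the residual $R$ is also orthogonal to $\tau$. It follows that
$$\mathbb E(T-\tau)^2\ge G_A:=\min_{w\ge0}\left\{A(1-\mathbf 1'w)^2+\operatorname{Var}(U_0-w'U)+\sigma^2\|w\|^2\right\}.\tag{A.2}$$
The value $G_A$ is nondecreasing in $A$ and at most $G$. Its minimizers satisfy $\sigma^2\|w\|^2\le G$ and $A(1-\mathbf 1'w)^2\le G$. They are thus bounded, with all limit points in $\mathcal S_n$ as $A\to\infty$. Hence $G_A\uparrow G$. ∎

**Proof of Theorem 4.1.** Put $u=X_0/\|X_0\|$, and let $K$ be the convex hull of $X_1,\dots,X_n$. The variables $u'X_i$ are iid standard normal and independent of $X_0$.

*Lower bound.* Suppose a monotone $T$ has relative risk at most $\bar r$ everywhere. Draw $\beta\sim N(0,s^2I_d/d)$ and $a\sim N(0,A)$ independently. The average risk is at most $\bar r(s^2+\sigma^2)$.

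Apply (A.2) conditionally on the covariates and let $A\to\infty$, using monotone convergence. This gives
$$\bar r(s^2+\sigma^2)\ge\frac{s^2}{d}\,\mathbb E\operatorname{dist}(X_0,K)^2 .$$
Now let $s\to\infty$. Projecting on $u$ shows that
$$\operatorname{dist}(X_0,K)\ge\Big(\|X_0\|-\max_iu'X_i\Big)_+ .$$
We have $\mathbb E\max_iu'X_i\le\sqrt{2\log n}$. We also have $\mathbb E\|X_0\|\ge\sqrt{d-1}$, because $\operatorname{Var}\|X_0\|\le1$. Jensen's inequality gives the first claim, and with it the lower half of the limit.

*Upper bound.* If $\rho=0$, the sample mean has relative risk at most $1+1/n$. Otherwise fix $0<t<\min\{1,\sqrt{2\rho}\}$. Let $T$ average the outcomes with
$$t\sqrt d\le u'X_i\le t\sqrt d+1,$$
and let $T=Y_1$ if there are none. The number $N$ of such outcomes is binomial with success probability $p\ge(2\pi)^{-1/2}e^{-(t\sqrt d+1)^2/2}$. So $np\to\infty$ and $\mathbb E[1/\max(N,1)]\to0$.

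Let $\bar X$ be the corresponding average of the covariates. The law of $\bar X-X_0$ is rotation invariant. The risk of $T$ therefore equals
$$\|\beta\|^2\,\frac{\mathbb E\|\bar X-X_0\|^2}{d}+\sigma^2\,\mathbb E\frac1{\max(N,1)} .$$
On $\{N>0\}$, the component of $\bar X-X_0$ along $u$ has absolute value at most $\big|\|X_0\|-t\sqrt d\big|+1$. Given $X_0$ and all the $u'X_i$, the orthogonal component has second moment $(d-1)/N$.

By the Cauchy–Schwarz inequality, the event $\{N=0\}$ contributes at most $\sqrt{12}\,d\,e^{-np/2}$ to $\mathbb E\|\bar X-X_0\|^2$. Since $\|X_0\|/\sqrt d\to1$ in $L^2$, we obtain $\limsup r(n,d)\le(1-t)^2$. Let $t$ increase to $\min\{1,\sqrt{2\rho}\}$. ∎

**Proof of Theorem 4.2.** Let $R_x(f)$ be the risk of an estimator at $x$.

*Lower bounds.* For $0<h\le1$, set
$$g_x(z)=\gamma\big(h^2-\|z-x\|^2\big).$$
Choose $\gamma>0$, depending only on $d$ and $\delta$, so that $g_x\in\mathcal Q_{\delta/2}$ for all $x$ and $h$. Then $\int(g_x)_+^2\le\gamma^2h^4(2h)^d$.

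With $h=cn^{-1/(d+4)}$ and $c$ small, Lemma B.2 gives
$$R_x(f)+R_x(f+g_x)\ge\tfrac12c_0\gamma^2h^4\qquad\text{for all }f\in\mathcal Q_{\delta/2}\text{ and all }x .$$
This proves the pointwise bound in part 1.

For the integrated bound, integrate this inequality over the coefficients of $f$. Both $\mathcal Q_{\delta/2}$ and its translate by $g_x$ lie in $\mathcal Q_\delta$. So the average of $R_x(f)$ over $\mathcal Q_\delta$ is at least $2^{-d-4}c_0\gamma^2h^4$, for every $x$. Integrating over $x$ and exchanging the integrals finishes part 1.

For part 2, suppose $x_1=0$; the other facets are symmetric. Use
$$g(z)=\gamma\big(h^2-z_1-\|z-x\|^2\big),$$
with $\gamma$ small enough that $g\in\mathcal Q_\delta$. It is positive on a set of volume at most $h^2(2h)^{d-1}$. Apply Lemma B.2 to $0$ and $g$ with $h=cn^{-1/(d+5)}$.

*Upper bounds.* For $h\le1/2$, put $b_j=\max\{h^2,\min(h,x_j,1-x_j)\}$. Average the outcomes in the box
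$$[0,1]^d\cap\prod_j[x_j-b_j,\ x_j+b_j].$$
The box has volume at least $\prod_jb_j$, and its center is within $h^2$ of $x$ in each coordinate. By Taylor's theorem, the mean of $f$ over the box is $f(x)+O(h^2)$. Lemma B.3 gives
$$R_x(f)\le C\Big(h^4+\frac1{n\prod_jb_j}\Big).$$
For small $h$, the product equals $h^d$ at an interior point and $h^{d+1}$ in the relative interior of a facet. Moreover $\int_0^1dx_j/b_j\le2+2\log(1/h)+1/h=O(1/h)$. Choosing $h$ of the same order as in the lower bounds gives all three rates. ∎

**Proof of Theorem 4.3.** *Lower bound.* Take disjoint sets $S,S'$ of $k$ coordinates. For $0<h\le1$, define
$$f^1(z)=h-\|z_S-x_S\|_\infty,\qquad f^0(z)=\|z_{S'}-x_{S'}\|_\infty .$$
Both lie in $\mathcal F_k$, and $f^1(x)-f^0(x)=h$. The function $(f^1-f^0)_+$ is at most $h$ and vanishes outside a set of volume $(2h)^{2k}$. Apply Lemma B.2 with $h=cn^{-1/(2k+2)}$.

*Upper bound.* For a set $J$ of coordinates, let $\bar Y_J$ average the outcomes with $\|X_{i,J}-x_J\|_\infty\le h$, and let it be zero if there are none. The estimator
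$$T=\max_{|S|=k}\ \min_{|S'|=k}\bar Y_{S\cup S'}$$
is monotone. If $f$ depends only on $S_0$, then
$$\min_S\bar Y_{S\cup S_0}\le T\le\max_S\bar Y_{S\cup S_0}.$$
Each window appearing here has volume at least $h^{2k}$, and $|f-f(x)|\le h$ on it. Summing Lemma B.3 over the sets $S$ bounds the risk by $C(h^2+1/(nh^{2k}))$. Take $h=n^{-1/(2k+2)}$. ∎

**Proof of Theorem 5.1.** *Part 1.* For each finite subset of $\mathcal X$, fix an ordering as in Fact 3. If $X_0$ occurs in the sample, copy its first observed label. Otherwise order the distinct values among $X_0,\dots,X_n$. Copy the first observed label of the predecessor of $X_0$, or of its successor if $X_0$ comes first.

The prediction is a coordinate of $Y$ chosen from the covariates alone, so it is monotone. Fix the multiset $\{X_0,\dots,X_n\}$. At most $1+C(n+1)^{1-1/D}$ of its $n+1$ members produce an error when used as the test point. By exchangeability, the risk is $O(n^{-1/D})$.

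*Part 2.* For a prime $q$, let $\mathcal P_q$ be the polynomials over $\mathbb F_q$ of degree at most $D-1$ in $D-1$ variables. For $p\in\mathcal P_q$, let
$$Z_p=\{(x,y)\in\mathbb F_q^{D-1}\times\mathbb F_q:\ y=p(x)\}.$$
Let $\mathcal X$ be the disjoint union of the spaces $\mathbb F_q^D$ over all primes. Let $\mathcal H$ consist of the indicators of all sets $Z_p$ and $\mathbb F_q^D\setminus Z_p$.

Suppose $m_q\ge1$ out of $m$ given members belong to the prime $q$. By Fact 4, they generate at most $(2Dm_q)^D$ vectors on $\mathbb F_q^D$. Summing over $q$ gives $\pi^*(m)\le1+(2Dm)^D$.

Given $n$, Bertrand's postulate provides a prime with $(2n)^{1/D}\le q\le3n^{1/D}$. Identify $\mathbb F_q^{D-1}$ with the field $\mathbb F_{q^{D-1}}$. Let $\mathrm N(x)$ be the determinant of multiplication by $x$, that is, the field norm. It is a polynomial of degree $D-1$ over $\mathbb F_q$ that vanishes only at $x=0$.

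Fix $(x_0,y_0)$. The map
$$p\ \longmapsto\ \tilde p=p+\mathrm N(\,\cdot-x_0)$$
permutes the $|\mathcal P_q|/q$ polynomials with $p(x_0)=y_0$. For each of them, $Z_p\cap Z_{\tilde p}=\{(x_0,y_0)\}$. So this is the only point of $\mathbb F_q^D$ where the indicator of $Z_p$ exceeds the indicator of $\mathbb F_q^D\setminus Z_{\tilde p}$.

Lemma B.4 applies with $N=2|\mathcal P_q|$ and $J=|\mathcal P_q|/q$. It gives $e_n\ge1/(4q)\ge n^{-1/D}/12$.

*Part 3.* Any $m$ halfspaces generate $O(m^D)$ vectors, so the upper bound follows from part 1.

For the lower bound, put $k=D-2$ and $K=\lceil(2n)^{1/D}\rceil$. Embed the $K^D$ points $(x,y)\in\{1,\dots,K\}^k\times\{1,\dots,K^2\}$ in $\mathbb R^D$ as $(x,\|x\|^2,y)$. The functions
$$f_{b,c}=\mathbb 1\{y\ge\|x-b\|^2+c\},\qquad\tilde f_{g,e}=\mathbb 1\{y\ge2g'x+e+1\}$$
are indicators of halfspaces. List them for integer parameters with $b,g\in[-K,K]^k$ and $|c|,|e|\le(2k+1)K^2$. The list has at most $CK^D$ entries.

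Fix a point $(x_0,y_0)$. For each $b\in\{1,\dots,K\}^k$, set
$$g=x_0-b,\qquad c=y_0-\|g\|^2,\qquad e=y_0-2g'x_0 .$$
Then $\|x-b\|^2+c=\|x-x_0\|^2+2g'x+e$. Hence $f_{b,c}>\tilde f_{g,e}$ at an integer point exactly when
$$\|x-x_0\|^2+2g'x+e\le y\le2g'x+e,$$
that is, only at $(x_0,y_0)$. This gives $K^k$ disjoint pairs. Lemma B.4 yields $e_n\ge K^{-2}/(2C)$, which is of order $n^{-2/D}$. ∎

## Appendix B: Auxiliary Results

### B.1 Published Results

**Fact 1** (Ibragimov and Hasminskii, 1984; Bickel, 1981; Donoho, Liu, and MacGibbon, 1990). Let $B(m)$ be the minimax mean squared error for estimating $t\in[-m,m]$ from one $N(t,1)$ observation. It equals the largest Bayes risk, and the posterior mean under a least favorable prior attains it. Moreover $B(m)\to1$ as $m\to\infty$, and
$$\kappa:=\sup_{m>0}\frac{m^2}{(1+m^2)B(m)}\le1.25 .$$

**Fact 2** (Sion, 1958). Let $\Psi$ be continuous and convex–concave on a product of two convex sets, one of which is compact. Then $\inf\sup\Psi=\sup\inf\Psi$.

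**Fact 3** (Chazelle and Welzl, 1989, with the packing bound of Haussler, 1995; see Matoušek, 1999, Chapter 5). Suppose $\pi^*(m)=O(m^D)$ with $D>1$. There is a constant $C$ such that any $N$ points can be ordered so that every $f\in\mathcal H$ changes value between consecutive points at most $CN^{1-1/D}$ times.

**Fact 4** (Rónyai, Babai, and Ganapathy, 2001). Over any field, $m$ polynomials of degree at most $k$ in $D$ variables have at most $\binom{mk+D}{D}$ patterns of zeros.

### B.2 Lemmas

**Lemma B.1.** *Let $\theta^0,\theta^1$ satisfy $\eta=\tau^1-\tau^0>0$, and put $m=\|(\mu^1-\mu^0)_+\|/(2\sigma)$. Let $\theta_t=\frac{1-t}2\theta^0+\frac{1+t}2\theta^1$. Draw $t$ from any prior on $[-1,1]$, and let $\xi\sim N(0,1)$ be independent of $t$. For every monotone $T$,*
$$\mathbb E(T-\tau_t)^2\ge\frac{\eta^2}4\,\mathbb E\operatorname{Var}(t\mid mt+\xi).$$
*In particular, there is an absolute constant $c_0>0$ such that the risks at $\theta^0$ and $\theta^1$ sum to at least $c_0\eta^2$ whenever $m\le1$.*

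*Proof.* Assume the left side is finite. Put $u=(\mu^1-\mu^0)_+/2$ and $v=(\mu^0-\mu^1)_+/2$. These vectors are nonnegative and orthogonal. With $\bar\mu=(\mu^0+\mu^1)/2$,
$$Y-\bar\mu=tu-tv+\sigma\varepsilon .$$
If $v=0$, then $u'Y$ is sufficient for $t$, and the right side is the unrestricted Bayes risk.

Otherwise write $Y-\bar\mu=Z+Wv/\|v\|$ with $Z$ orthogonal to $v$. Given $t$, the variables $Z$ and $W$ are independent, and $W\sim N(-t\|v\|,\sigma^2)$.

Fix $Z$. Because $v\ge0$, the estimator $T$ is nondecreasing in $W$. The posterior mean $\mathbb E[t\mid Z,W]$ is nonincreasing in $W$, since its derivative is $-\|v\|\operatorname{Var}(t\mid Z,W)/\sigma^2$. Oppositely monotone functions of one variable have nonpositive covariance, so $\operatorname{Cov}(T,t\mid Z)\le0$. Consequently,
$$\mathbb E[(T-\tau_t)^2\mid Z]\ge\operatorname{Var}(T-\tau_t\mid Z)\ge\frac{\eta^2}4\operatorname{Var}(t\mid Z).$$
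Within $Z$, the statistic $u'Z$ is sufficient for $t$ and is equivalent to observing $mt+\xi$. This proves the first claim.

For the second, take $t=\pm1$ with equal probability. Then $\mathbb E\operatorname{Var}(t\mid mt+\xi)$ is positive and continuous in $m\in[0,1]$, so it is bounded away from zero. ∎

**Lemma B.2.** *Let the design be uniform on $[0,1]^d$. Suppose that $\eta=f^1(x)-f^0(x)>0$ and $n\int(f^1-f^0)_+^2\le2\sigma^2$. Every monotone estimator of $f(x)$ satisfies $R_x(f^0)+R_x(f^1)\ge c_0\eta^2/2$.*

*Proof.* By Markov's inequality, $\sum_i(f^1-f^0)_+^2(X_i)\le4\sigma^2$ with probability at least $1/2$. On this event, apply Lemma B.1 conditionally on the design. ∎

**Lemma B.3.** *Let the design be uniform and $|f|\le L$. Let $\bar f$ be the mean of $f$ over a subset of the cube with volume $p>0$. The average outcome in that set, defined as zero if the set contains no observation, estimates $f(x)$ with risk at most*
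$$(\bar f-f(x))^2+\frac{3L^2+2\sigma^2}{np}.$$

*Proof.* Given that the set contains $N>0$ observations, the average has mean $\bar f$ and variance at most $(L^2+\sigma^2)/N$. The bound follows from $\mathbb E[\mathbb 1\{N>0\}/N]\le\mathbb E[2/(N+1)]\le2/(np)$ and $\mathbb P(N=0)\le1/(np)$. ∎

**Lemma B.4.** *Let $\mathcal X_0\subset\mathcal X$ be finite with at least $2n$ points, and take a list of $N$ members of $\mathcal H$. Suppose each $x\in\mathcal X_0$ has $J$ disjoint pairs $(f,\tilde f)$ of entries such that $x$ is the only point of $\mathcal X_0$ where $f>\tilde f$. Then $e_n(\mathcal H)\ge J/(2N)$.*

*Proof.* Let $P$ be uniform on $\mathcal X_0$, and draw the true function uniformly from the list. With probability at least $1/2$, the point $X_0$ does not occur among $X_1,\dots,X_n$. Condition on covariates for which this holds, and take a pair $(f,\tilde f)$ for $x=X_0$.

On the sample, $f\le\tilde f$. The corresponding predictions of a monotone classifier therefore satisfy $T\le\tilde T$. Since $f(X_0)=1$ and $\tilde f(X_0)=0$, the two errors sum to $(1-T)+\tilde T\ge1$. The $J$ pairs are disjoint, so the conditional average error is at least $J/N$. ∎
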